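\documentclass[12pt]{amsart}

\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm,times}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\ud}{{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\D}{\mathbb{D}}

\title[The resolvent of refracted-reflected L\'evy processes]{On the resolvent of refracted-reflected spectrally negative L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of P\'erez and Yamazaki for the resolvent of a refracted-reflected spectrally negative L\'evy process killed at an upper level. An exponential martingale yields one linear equation for the Laplace transform of the resolvent, and the formula is read off by inverting this equation twice. Bounded and unbounded variation are treated together, and no earlier fluctuation identity is used. The same equation gives the one-sided exit identity and the expected cost of capital injection.

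\medskip
\noindent {\small \textbf{Key words:} L\'evy processes; refraction; reflection; scale functions; Kella--Whitt martingale.}
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{refracted-reflected} L\'evy process of P\'erez and Yamazaki \cite{PY}. It is driven by a spectrally negative L\'evy process, is kept nonnegative by reflection at $0$, and has its drift lowered by a constant $\delta$ while it lies above a level $b>0$. In insurance it describes a surplus from which dividends are paid at a bounded rate and into which capital is injected to avoid ruin. The main result of \cite{PY}, Theorem 4.1 there, expresses through scale functions the resolvent of this process killed on first passage above a level $a$. Our aim is a simpler proof of that theorem in its full generality.

The proof in \cite{PY} follows the scheme that Kyprianou and Loeffen \cite{KL} devised for refracted processes. For paths of bounded variation, the strong Markov property is used to join the resolvent of the reflected process, due to Pistorius \cite{P2004}, to the two-sided resolvent and undershoot law of the drift-changed process. The resulting integrals against the L\'evy measure are removed by identities going back to \cite{KL} and Renaud \cite{R2014}. Unbounded variation is then reached by approximation. This requires convergence of the paths, of the passage times, and of the scale functions and their derivatives, as well as a proof that the limit does not charge points.

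Later work on level-dependent drifts \cite{CPRY,PSP} and on Poissonian observation \cite{BRP} also starts from bounded variation and passes to the limit. A different route is taken by Noba \cite{N}, who finds the form of the killed resolvent for a large class of Markov processes without positive jumps. His scale functions are defined by excursion measures, and they remain to be computed for any given process.

We instead fix the starting point and regard the resolvent as an unknown measure. Integration by parts gives one equation for its Laplace transform (Lemma \ref{lem_balance}). The equation contains other unknowns, among them the whole undershoot below $0$. These need not be computed, because after inversion they give \emph{nonnegative measures lying to the left of the region of interest}. One inversion gives the resolvent above $b$, a second gives it below $b$, and the total mass fixes the only constant left. The argument uses no approximation, no Markov property, no integral against the L\'evy measure and no earlier fluctuation identity.

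The tools are classical. The martingale is that of Kella and Whitt \cite{KW}; it was applied to exit problems for L\'evy processes and their reflections by Kyprianou and Palmowski \cite{KP} and by Nguyen-Ngoc and Yor \cite{NY}. The closest precedent in method that we know is the work of Bekker, Boxma and Resing \cite{BBR}. They find the stationary workload of two-regime storage models without negative jumps by inverting a transform equation one region at a time. What we add is that such an inversion, together with the sign and support of the terms left over, determines the killed resolvent in \cite{PY}, although the process may jump across both boundaries.

Section \ref{sec_process} recalls the process. Section \ref{sec_scale} reviews scale functions and proves the balance equation. Section \ref{sec_resolvent} proves the resolvent formula. Section \ref{sec_injection}, which is not needed for that proof, recovers the cost of capital injection from the same equation.

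\section{Refracted-reflected spectrally negative L\'evy processes}\label{sec_process}

\subsection{The driving process}
Let $X$ be a L\'evy process that has no positive jumps and is not the negative of a subordinator. We use the usual augmentation of its filtration, and write $\p_x$ and $\E_x$ when $X_0=x$. Its Laplace exponent is
\[
\psi(\theta):=\log \E_0\big(e^{\theta X_1}\big),\qquad \theta\geq0 .
\]
Fix $b>0$ and $\delta\geq0$. As in \cite{KL,PY}, when $X$ has bounded variation we require $\delta$ to be strictly smaller than its drift. Then $Y_t:=X_t-\delta t$ is not the negative of a subordinator either, and its Laplace exponent $\psi_Y(\theta):=\psi(\theta)-\delta\theta$ tends to infinity with $\theta$.

\subsection{The refracted-reflected process}
In \cite{PY} the process $V$ is built from two alternating kinds of stretches. On the first kind it is the refracted process, that is, the strong solution of $\ud A_t=\ud X_t-\delta1_{\{A_t>b\}}\ud t$ provided by \cite[Theorem 1]{KL}, run until it passes below $0$. On the second kind it is restarted at $0$ and follows $X$, reflected at $0$, until it passes above $b$. The construction begins with the first kind if $x\geq0$ and with the second if $x<0$. The switching times do not accumulate, since $X$ has left limits and oscillates by at least $b$ on every completed stretch of the second kind.

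Thus $V$ is adapted and c\`adl\`ag, $V_0=x\vee0$, and
\begin{equation}\label{eq_V}
V_t=X_t+R_t-\delta\int_0^t1_{\{V_s>b\}}\ud s\;\geq0,\qquad \int_{[0,\infty)}1_{\{V_s>0\}}\ud R_s=0 .
\end{equation}
Here the nondecreasing right-continuous process $R$, with $R_{0-}=0$, adds up the pushes that restart the process at $0$ and those made by the reflection. Nothing about $V$ other than these properties is used below.

For $t>0$, either $\Delta R_t>0$ and $V_t=0$, or $\Delta V_t=\Delta X_t\leq0$. So $V$ has no upward jumps. For $a>0$, put
\[
T_a^+:=\inf\{t>0:V_t>a\}.
\]
If $x\leq a$, it follows that $0\leq V\leq a$ up to and including time $T_a^+$, and that $V_{T_a^+}=a$ when $T_a^+<\infty$.

\section{Review of scale functions and a balance equation}\label{sec_scale}

Fix $q\geq0$ and $a>0$. The scale functions $W^{(q)}$ of $X$ and $\W^{(q)}$ of $Y$ vanish on $(-\infty,0)$. On $[0,\infty)$ they are nonnegative, continuous and increasing, and for all large $\theta$
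\begin{equation}\label{eq_W}
\int_0^\infty e^{-\theta v}W^{(q)}(v)\ud v=\frac1{\psi(\theta)-q},\qquad
\int_0^\infty e^{-\theta v}\W^{(q)}(v)\ud v=\frac1{\psi_Y(\theta)-q}.
\end{equation}
The Stieltjes measure $W^{(q)}(\ud v)$ on $[0,\infty)$ has mass $W^{(q)}(0)$ at the origin and density $W^{(q)\prime}$ on $(0,\infty)$. For these facts see \cite[Chapter 8]{K} or \cite[Section 2]{KKR}. We also write
\[
\overline W^{(q)}(x):=\int_0^xW^{(q)}(y)\ud y,\qquad Z^{(q)}(x):=1+q\overline W^{(q)}(x),\qquad x\in\R .
\]

For a measure $m$ on $(-\infty,a]$, let $\widehat m(\theta):=\int e^{\theta z}m(\ud z)$. Two such measures coincide if their transforms are finite and equal for all large $\theta$; this is the uniqueness theorem for Laplace transforms \cite[Section XIII.1]{F} in the variable $a-z$. It extends to differences of such measures by moving the negative terms across the equation.

Define the measure $Dm$ by
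\[
Dm(B):=\int m(\ud y)\int_{[0,\infty)}1_{\{y-v\in B\}}W^{(q)}(\ud v),
\]
and define $\D m$ in the same way from $\W^{(q)}$. \emph{Both operations move mass only to the left}: if $m$ is carried by $(-\infty,y]$, so are $Dm$ and $\D m$. By \eqref{eq_W} and Tonelli's theorem, for large $\theta$,
\begin{equation}\label{eq_transforms}
\widehat{Dm}(\theta)=\frac{\theta\,\widehat m(\theta)}{\psi(\theta)-q},\qquad
\int_\R e^{\theta z}W^{(q)}(y-z)\ud z=\frac{e^{\theta y}}{\psi(\theta)-q},\quad y\in\R .
\end{equation}
The same holds with $(\D,\W^{(q)},\psi_Y)$ in place of $(D,W^{(q)},\psi)$.

Now fix $0\leq x\leq a$, abbreviate $T:=T_a^+$, and set
\[
p:=\E_x\big(e^{-qT}\big),\qquad \mu(B):=\E_x\Big(\int_0^Te^{-qt}1_{\{V_t\in B\}}\ud t\Big).
\]
The measure $\mu$, carried by $[0,a]$, is the resolvent we seek. Let $\mu_+$ and $\mu_-$ be its restrictions to $(b,\infty)$ and $[0,b]$. The reflection is recorded by the measure
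\[
\eta(B):=\E_x\Big(\int_{(0,T]}e^{-qt}\int_0^11_{\{-u\Delta R_t\in B\}}\ud u\,\ud R_t\Big),
\]
which is carried by $(-\infty,0]$. It puts the continuous growth of $R$ at the origin and spreads each jump over $[-\Delta R_t,0]$.

\begin{lemma}[Balance equation]\label{lem_balance}
We have $\E_x(T)<\infty$. For every $\theta>0$, $\widehat\eta(\theta)$ is finite and
\begin{equation}\label{eq_balance}
(\psi(\theta)-q)\,\widehat\mu(\theta)-\delta\theta\,\widehat\mu_+(\theta)+\theta\,\widehat\eta(\theta)=pe^{\theta a}-e^{\theta x}.
\end{equation}
\end{lemma}

\begin{proof}
Write $e^{\theta V_t-qt}=M_tK_t$, where $M_t:=e^{\theta X_t-\psi(\theta)t}$ is a martingale and
\[
K_t:=\exp\Big(\theta R_t+\int_0^tk(V_s)\ud s\Big),\qquad k(z):=\psi(\theta)-q-\delta\theta1_{\{z>b\}},
\]
has finite variation. Integration by parts \cite[Proposition I.4.49]{JS} reads $\ud(M_tK_t)=K_{t-}\ud M_t+M_t\ud K_t$. With $R^c$ the continuous part of $R$, we have
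\[
\ud K_t=K_t\big[k(V_t)\ud t+\theta\,\ud R^c_t\big]\ \text{ off the jumps},\qquad \Delta K_t=K_t\big(1-e^{-\theta\Delta R_t}\big).
\]
Since $V_t=0$ for $\ud R$-almost every $t$, we obtain
\begin{equation}\label{eq_KW}
e^{\theta V_t-qt}-e^{\theta x}=N_t+\int_0^te^{\theta V_s-qs}k(V_s)\ud s+C_t,
\end{equation}
where $N_t:=\int_{(0,t]}K_{s-}\ud M_s$ is a local martingale and
\[
C_t:=\theta\int_0^te^{-qs}\ud R^c_s+\sum_{0<s\leq t}e^{-qs}\big(1-e^{-\theta\Delta R_s}\big)
=\theta\int_{(0,t]}e^{-qs}\int_0^1e^{-\theta u\Delta R_s}\ud u\,\ud R_s .
\]
The process $C$ is nonnegative and nondecreasing, and $\E_x(C_T)=\theta\widehat\eta(\theta)$. Take bounded stopping times $S_n\uparrow\infty$ that localize $N$, and put $T_n:=T\wedge S_n$. Then
\begin{equation}\label{eq_stopped}
\E_x\big(e^{\theta V_{T_n}-qT_n}\big)-e^{\theta x}=\E_x\Big(\int_0^{T_n}e^{\theta V_s-qs}k(V_s)\ud s\Big)+\E_x(C_{T_n}).
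\end{equation}

Apply this first with $q=0$ and with $\theta$ so large that $\psi_Y(\theta)\geq1$. The integrand is then at least $1$, so $\E_x(T_n)\leq e^{\theta a}$ for all $n$. Hence $\E_x(T)<\infty$, and $V_T=a$ almost surely.

For general $q$ and $\theta$, let $n\to\infty$ in \eqref{eq_stopped}. As $0\leq V\leq a$ on $[0,T]$ and $\E_x(T)<\infty$, dominated convergence applies to the first two expectations. Monotone convergence applies to the third, whose limit is therefore finite. The resulting identity is \eqref{eq_balance}.
\end{proof}

\section{Resolvent measures}\label{sec_resolvent}

For $x\in\R$ and $z\geq0$, define as in \cite{PY}
\begin{align*}
r^{(q)}(x)&:=Z^{(q)}(x)+q\delta\int_b^x\W^{(q)}(x-y)W^{(q)}(y)\ud y,\\
w^{(q)}(x,z)&:=1_{\{0<z<b\}}\Big(W^{(q)}(x-z)+\delta\int_b^x\W^{(q)}(x-y)W^{(q)\prime}(y-z)\ud y\Big)+1_{\{b<z<x\}}\W^{(q)}(x-z).
\end{align*}
Since $\W^{(q)}(x-y)=0$ for $y>x$, both integrals may be taken over $(b,\infty)$, and they vanish when $x\leq b$. Note that $r^{(q)}\geq1$. The following statement is Theorem 4.1 of \cite{PY} together with Corollary 4.2 there.

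\begin{theorem}[Resolvent]\label{thm_resolvent}
Let $q\geq0$, $a>0$ and $x\leq a$. For every Borel set $B\subset[0,a]$,
\begin{equation}\label{eq_resolvent}
\E_x\Big(\int_0^{T_a^+}e^{-qt}1_{\{V_t\in B\}}\ud t\Big)=\int_B\Big(w^{(q)}(a,z)\frac{r^{(q)}(x)}{r^{(q)}(a)}-w^{(q)}(x,z)\Big)\ud z .
\end{equation}
Moreover, $T_a^+<\infty$ almost surely and $\E_x(e^{-qT_a^+})=r^{(q)}(x)/r^{(q)}(a)$.
\end{theorem}

\begin{proof}
If $x<0$, then $V$ satisfies \eqref{eq_V} with $(X-x,R+x)$ in place of $(X,R)$, and so with starting point $0$. Also $r^{(q)}(x)=r^{(q)}(0)$ and $w^{(q)}(x,\cdot)=w^{(q)}(0,\cdot)$. We may therefore assume $0\leq x\leq a$ and use Lemma \ref{lem_balance}.

(i) \emph{Above $b$.} Since $\mu_+=\mu-\mu_-$, equation \eqref{eq_balance} can be written as
\[
(\psi_Y(\theta)-q)\,\widehat\mu(\theta)+\theta\big(\delta\widehat\mu_-(\theta)+\widehat\eta(\theta)\big)=pe^{\theta a}-e^{\theta x}.
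\]
Divide by $\psi_Y(\theta)-q$ and invert, using \eqref{eq_transforms}:
\[
\mu(\ud z)+\D(\delta\mu_-+\eta)(\ud z)=\big[p\W^{(q)}(a-z)-\W^{(q)}(x-z)\big]\ud z .
\]
The second measure on the left is carried by $(-\infty,b]$. Hence $\mu_+$ has the density
\begin{equation}\label{eq_f}
f(z):=1_{\{z>b\}}\big[p\W^{(q)}(a-z)-\W^{(q)}(x-z)\big].
\end{equation}

(ii) \emph{Below $b$.} Now divide \eqref{eq_balance} by $\psi(\theta)-q$ and invert. By (i), $D\mu_+$ has the density $z\mapsto\int f(z+v)W^{(q)}(\ud v)$, and so
\begin{equation}\label{eq_second}
\mu(\ud z)+D\eta(\ud z)=\Big[pW^{(q)}(a-z)-W^{(q)}(x-z)+\delta\int_{[0,\infty)}f(z+v)W^{(q)}(\ud v)\Big]\ud z .
\end{equation}
As $D\eta$ is nonnegative, $\mu$ is absolutely continuous; in particular it has no atom at $0$ or at $b$. As $D\eta$ is carried by $(-\infty,0]$, the bracket is the density of $\mu$ on $(0,\infty)$. For $0<z<b$ we have $f(z)=0$, so the point $v=0$ does not contribute and the integral in the bracket equals $\int_b^\infty f(y)W^{(q)\prime}(y-z)\ud y$. Inserting \eqref{eq_f} here, and using (i) for $z>b$, we get
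\begin{equation}\label{eq_mu}
\mu(\ud z)=\big[p\,w^{(q)}(a,z)-w^{(q)}(x,z)\big]\ud z\qquad\text{on }[0,a].
\end{equation}

(iii) \emph{The constant.} Integrating \eqref{eq_second} over $(0,\infty)$ gives
\[
\mu(\R)=p\overline W^{(q)}(a)-\overline W^{(q)}(x)+\delta\int_b^\infty f(y)W^{(q)}(y)\ud y .
\]
Multiply by $q$. On the left, $q\mu(\R)=\E_x(1-e^{-qT})=1-p$, which holds also for $q=0$ because $T<\infty$. On the right, insert \eqref{eq_f}. This gives
\[
1-p=p\big(r^{(q)}(a)-1\big)-\big(r^{(q)}(x)-1\big).
\]
Thus $p=r^{(q)}(x)/r^{(q)}(a)$, and \eqref{eq_mu} becomes \eqref{eq_resolvent}.
\end{proof}

\begin{remark}
The proof never asks whether $W^{(q)}(0)$, $\W^{(q)}(0)$ or $R^c$ vanishes, which is why the variation of $X$ plays no role. It also covers $\delta=0$ and $a\leq b$, where \eqref{eq_resolvent} is the formula of \cite[Theorem 1(i)]{P2004} for the reflected process.
\end{remark}

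\section{Costs of capital injection}\label{sec_injection}

The total mass of $\eta$ is the expected discounted amount of capital injected on $(0,T]$. Proposition 5.1 of \cite{PY}, proved there by a further approximation, therefore also follows from \eqref{eq_balance}.

\begin{proposition}
Assume $q>0$ and $\psi'(0+)>-\infty$. With $\overline Z^{(q)}(x):=\int_0^xZ^{(q)}(y)\ud y$, put
\[
\tilde r^{(q)}(x):=\overline Z^{(q)}(x)+\frac{\psi'(0+)}q+\delta\int_b^x\W^{(q)}(x-y)Z^{(q)}(y)\ud y,\qquad x\in\R .
\]
Then, for $a>0$ and $x\leq a$,
\[
\E_x\Big(\int_{[0,T_a^+]}e^{-qt}\ud R_t\Big)=\tilde r^{(q)}(a)\frac{r^{(q)}(x)}{r^{(q)}(a)}-\tilde r^{(q)}(x).
\]
\end{proposition}

\begin{proof}
Moving the starting point from $0$ to $x<0$ adds $-x$ to both sides, so let $0\leq x\leq a$. Then $R_0=0$ and the left-hand side is $\eta(\R)$. Add $q\mu(\R)=1-p$ to \eqref{eq_balance}, divide by $\theta$ and let $\theta\downarrow0$. Since $\mu$ is finite with bounded support and $\widehat\eta(\theta)\uparrow\eta(\R)$, we find
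\[
\eta(\R)=pa-x-\psi'(0+)\frac{1-p}q+\delta\int_b^\infty f(y)\ud y+q\int z\,\mu(\ud z).
\]
Integrating $qz$ against \eqref{eq_second} over $(0,\infty)$ gives
\[
q\int z\,\mu(\ud z)=p\big(\overline Z^{(q)}(a)-a\big)-\big(\overline Z^{(q)}(x)-x\big)+\delta\int_b^\infty f(y)\big(Z^{(q)}(y)-1\big)\ud y .
\]
By \eqref{eq_f}, these two displays combine to $\eta(\R)=p\,\tilde r^{(q)}(a)-\tilde r^{(q)}(x)$, and Theorem \ref{thm_resolvent} supplies the value of $p$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRP} {\sc Beelders, N., Ramsden, L. and Papaioannou, A.D.} Poissonian potential measures for refracted-reflected L\'evy processes. arXiv:2606.30938, (2026).

\bibitem{BBR} {\sc Bekker, R., Boxma, O.J. and Resing, J.A.C.} L\'evy processes with adaptable exponent. {\it Adv. Appl. Probab.} {\bf 41}, 177--205, (2009).

\bibitem{CPRY} {\sc Czarna, I., P\'erez, J.L., Rolski, T. and Yamazaki, K.} Fluctuation theory for level-dependent L\'evy risk processes. {\it Stochastic Process. Appl.} {\bf 129}, 5406--5449, (2019).

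\bibitem{F} {\sc Feller, W.} {\it An introduction to probability theory and its applications, Vol.~II.} Second edition, Wiley, New York, (1971).

\bibitem{JS} {\sc Jacod, J. and Shiryaev, A.N.} {\it Limit theorems for stochastic processes.} Second edition, Springer, Berlin, (2003).

\bibitem{KW} {\sc Kella, O. and Whitt, W.} Useful martingales for stochastic storage processes with L\'evy input. {\it J. Appl. Probab.} {\bf 29}, 396--403, (1992).

\bibitem{KKR} {\sc Kuznetsov, A., Kyprianou, A.E. and Rivero, V.} The theory of scale functions for spectrally negative L\'evy processes. {\it L\'evy Matters II}, Lecture Notes in Math. {\bf 2061}, Springer, (2013).

\bibitem{K} {\sc Kyprianou, A.E.} {\it Fluctuations of L\'evy processes with applications.} Second edition, Springer, Berlin, (2014).

\bibitem{KL} {\sc Kyprianou, A.E. and Loeffen, R.L.} Refracted L\'evy processes. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 46}, 24--44, (2010).

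\bibitem{KP} {\sc Kyprianou, A.E. and Palmowski, Z.} A martingale review of some fluctuation theory for spectrally negative L\'evy processes. {\it S\'eminaire de Probabilit\'es XXXVIII}, Lecture Notes in Math. {\bf 1857}, 16--29, (2005).

\bibitem{NY} {\sc Nguyen-Ngoc, L. and Yor, M.} Some martingales associated to reflected L\'evy processes. {\it S\'eminaire de Probabilit\'es XXXVIII}, Lecture Notes in Math. {\bf 1857}, 42--69, (2005).

\bibitem{N} {\sc Noba, K.} Generalized scale functions of standard processes with no positive jumps. arXiv:1711.08194, (2017).

\bibitem{PSP} {\sc Palmowski, Z., \c{S}im\c{s}ek, M. and Papaioannou, A.D.} Fluctuations of Omega-killed level-dependent spectrally negative L\'evy processes. arXiv:2307.16721, (2023).

\bibitem{PY} {\sc P\'erez, J.L. and Yamazaki, K.} On the refracted-reflected spectrally negative L\'evy processes. {\it Stochastic Process. Appl.} {\bf 128}, 306--331, (2018); arXiv:1511.06027.

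\bibitem{P2004} {\sc Pistorius, M.R.} On exit and ergodicity of the spectrally one-sided L\'evy process reflected at its infimum. {\it J. Theoret. Probab.} {\bf 17}, 183--220, (2004).

\bibitem{R2014} {\sc Renaud, J.-F.} On the time spent in the red by a refracted L\'evy risk process. {\it J. Appl. Probab.} {\bf 51}, 1171--1188, (2014).

\end{thebibliography}

\end{document}
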